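\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The Diophantine condition in the LIL: a short proof]{A short proof of the optimality of the Diophantine condition in the lacunary law of the iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42A55, 60F15; Secondary 11D04, 11D45}
\keywords{Lacunary sums, law of the iterated logarithm, Diophantine equations, factorial expansion}

\begin{abstract}
Lacunary sums $\sum f(n_kx)$ obey the same law of the iterated logarithm as sums of independent random variables if the equations $an_k-bn_\ell=c$, $a\neq b$, have $\mathcal O(N/(\log N)^{1+\varepsilon})$ solutions with $k,\ell\le N$, uniformly in $c$. Aistleitner, Fr\"uhwirth and Prochno proved that the exponent $1+\varepsilon$ cannot be lowered to $1-\varepsilon$, even for trigonometric polynomials $f$. We give a short proof of their theorem. It uses a sequence made of runs of fixed length, placed at factorial scales. Counting solutions then amounts to comparing orders of magnitude, and the lacunary sum reduces to a sum of conditionally independent bounded random variables. The only probabilistic tools are the classical Berry--Esseen inequality and the second Borel--Cantelli lemma.
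\end{abstract}

\maketitle

\section{Introduction and main result}

By the law of the iterated logarithm (LIL) of Hartman and Wintner \cite{HW}, independent and identically distributed random variables $X_1,X_2,\dots$ with mean zero and variance $\sigma^2$ satisfy
\[
\limsup_{N\to\infty}\frac{|X_1+\dots+X_N|}{\sqrt{2N\log\log N}}=\sigma\qquad\text{almost surely}.
\]
Rapidly dilated copies of a periodic function often behave in the same way. Call a sequence $(n_k)_{k\ge1}$ of positive integers \emph{lacunary} if $\inf_k n_{k+1}/n_k>1$. For a $1$-periodic function $f$ of mean zero and bounded variation, put
\[
S_N(x):=\sum_{k=1}^N f(n_kx),
\]
regarded as a random variable on $[0,1)$ with Lebesgue measure $\lambda$. For $f(x)=\cos(2\pi x)$ and any lacunary sequence, Salem and Zygmund \cite{SZ} obtained the central limit theorem, and Erd\H os and G\'al \cite{EG} obtained
\begin{equation}\label{lil}
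\limsup_{N\to\infty}\frac{|S_N(x)|}{\sqrt{2N\log\log N}}=\|f\|_2\qquad\text{a.e.}
\end{equation}
Both results break down in the example of Erd\H os and Fortet, where $f(x)=\cos(2\pi x)+\cos(4\pi x)$ and $n_k=2^k-1$; see \cite{Kac} and the survey \cite{ABT}. The cause is the relation $n_{k+1}-2n_k=1$. The frequency of such relations is measured by
\[
L(N,a,b,c):=\#\{1\le k,\ell\le N:\ an_k-bn_\ell=c\}.
\]
Aistleitner and Berkes \cite{AB} proved the central limit theorem with variance $\|f\|_2^2$ when $L(N,a,b,c)=o(N)$ for all fixed $a\ne b$, uniformly in $c\ge0$. Aistleitner \cite{A} proved \eqref{lil} when this bound is strengthened to $\mathcal O(N/(\log N)^{1+\varepsilon})$ for some $\varepsilon>0$. The following theorem shows that the power of the logarithm is essentially best possible.

\begin{thm}[Aistleitner, Fr\"uhwirth and Prochno \cite{AFP}]\label{main}
For all $\varepsilon\in(0,1)$ and $K\in(0,\infty)$ there are a trigonometric polynomial $f\neq0$ of mean zero and a lacunary sequence $(n_k)_{k\ge1}$ with the following two properties. For all fixed $a,b\in\mathbb N$ with $a\ne b$,
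\begin{equation}\label{dio}
L(N,a,b,c)=\mathcal O\left(\frac{N}{(\log N)^{1-\varepsilon}}\right)\qquad\text{uniformly in $c\in\mathbb Z_{\ge0}$},
\end{equation}
and
\begin{equation}\label{large}
\limsup_{N\to\infty}\frac{|S_N(x)|}{\sqrt{2N\log\log N}}\ge K\|f\|_2\qquad\text{a.e.}
\end{equation}
\end{thm}

The purpose of this note is to give a simpler proof. The only earlier proof we know is that of \cite{AFP}; its construction was later adapted to tail probabilities in \cite{AFP2}. From \cite{AFP} we take the polynomial $f$ and the underlying mechanism. In the $i$-th block of the sequence, the single shift of the Erd\H os--Fortet example is replaced by about $i^{1-\varepsilon}$ multiples of one large number. The variance is then exceptionally large on a set of measure of order $i^{\varepsilon-1}$, which leaves room for a Gaussian tail probability in the Borel--Cantelli lemma.

In \cite{AFP} each block is one long perturbed geometric progression, so the summands are dependent throughout the block. The block sum is rearranged by trigonometric identities into a main term, two weighted lacunary sums and boundary terms. The weights are frozen on short intervals, and Gaposhkin's quantitative central limit theorem for lacunary series is applied to each of the three sums. The Erd\H os--G\'al theorem controls the earlier blocks.

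We instead cut the progression into runs of a fixed length $d$, and start the run with index $t$ near $t!$. Up to a negligible error, each run then depends on two digits of the factorial expansion of $x$: one of its own, and one shared by its block. Given the shared digit, the runs are independent. Their variance is a continuous function of the shift and has to be estimated at only one point. No rearrangement is needed, and no theorem on lacunary series is used. The large gaps between the runs also make \eqref{dio} easy to check.

The devices behind this change are classical. For near-independence across large gaps see Takahashi \cite{T}, for counterexamples assembled from widely separated dilates of finite sets see Berkes and Philipp \cite{BP}, and for approximation by step functions see \cite{ABT}.

\section{Construction of the sequence \& Counting of solutions}\label{sec:construction}

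Given $\varepsilon$ and $K$, fix an integer $d\ge2$ with
\begin{equation}\label{d}
\sqrt{\varepsilon d}\ge 8K.
\end{equation}
Implied constants may depend on $\varepsilon$ and $d$, and in this section also on $a$ and $b$, but on nothing else.

\medskip
\underline{Step 1.} For $i\ge d$, define
\[
\Delta_i:=\{t\in\mathbb N:\ 2^i<t<2^{i+1}\},\qquad M_i:=\lceil i^{1-\varepsilon}\rceil\le i.
\]
We call $\Delta_i$ the $i$-th \emph{block}. The powers of $2$ belong to no block; they will index the shared digits.

\medskip
\underline{Step 2.} For $t\in\Delta_i$, let $m_t\in\{1,\dots,M_i\}$ be congruent to $t$ modulo $M_i$, and define the shift $w_t:=m_t\,(2^i)!$. Then
\begin{equation}\label{shift}
0<\frac{w_t}{t!}\le\frac{i}{2^i}\le\frac12 .
\end{equation}

\medskip
\underline{Step 3.} To each $t\in\bigcup_{i\ge d}\Delta_i$ we attach the \emph{run}
\[
n_{t,j}:=2^j\,t!+w_t,\qquad j=0,\dots,d-1,
\]
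and we let $(n_k)_{k\ge1}$ list these numbers in the lexicographic order of $(t,j)$. By \eqref{shift}, the ratio of consecutive terms is at least $2^{j+1}/(2^j+\frac12)\ge\frac43$ within a run. From one run to the next it is at least $(t+1)/(2^{d-1}+\frac12)\ge2$, since $t>2^d$. So the sequence is lacunary.

\begin{lemma}\label{lem:dio}
The sequence $(n_k)_{k\ge1}$ satisfies \eqref{dio}.
\end{lemma}

\begin{proof}
Fix $a\ne b$, and consider the solutions of $an_{t,j}-bn_{s,h}=c$ among the first $N$ terms, where $N\ge2^d$.

Suppose first that $t=s$ and $a2^j=b2^h$. The equation then reads $(a-b)w_t=c$, so it determines $w_t$. Since $(2^i)!\le w_t<(2^{i+1})!$ for $t\in\Delta_i$, it determines $i$, and hence also $m_t$. This leaves at most $\lceil 2^i/M_i\rceil$ values of $t$, each with at most $d$ pairs $(j,h)$. Moreover $2^i\le2N$, because either $i=d$, or the $2^{i-1}-1$ runs of the preceding block come first. As $2^y/y^{1-\varepsilon}$ increases for $y\ge2$, there are $\mathcal O(N/(\log N)^{1-\varepsilon})$ solutions of this kind.

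For any other solution put $r:=\max(t,s)$. By \eqref{shift}, as $r\to\infty$ we have, uniformly in the remaining indices,
\[
an_{t,j}-bn_{s,h}=(\kappa+o(1))\,r!,\qquad\text{where}\quad
\kappa=\begin{cases}a2^j&\text{if $t>s$},\\ -b2^h&\text{if $t<s$},\\ a2^j-b2^h&\text{if $t=s$}.\end{cases}
\]
Here $1\le|\kappa|\le(a+b)2^{d-1}$. Thus either $r=\mathcal O(1)$, or $\frac12r!\le c\le(a+b)2^d\,r!$. This allows only $\mathcal O(1)$ values of $r$, uniformly in $c$. Given $r$, one of the two unknown terms is among the $d$ members of the run with index $r$, and it determines the other. So there are $\mathcal O(1)$ solutions of this kind.
\end{proof}

\section{Further ingredients -- Factorial digits and the Berry--Esseen inequality}

Write $\{\cdot\}$ for the fractional part. The normalized digits of the factorial expansion of $x\in[0,1)$ are
\[
\xi_t(x):=\frac{\lfloor(t+1)\{t!\,x\}\rfloor}{t+1},\qquad t\ge1.
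\]
By definition,
\begin{equation}\label{round}
0\le\{t!\,x\}-\xi_t(x)<\frac1{t+1}.
\end{equation}
We recall their standard properties.

\begin{lemma}\label{lem:digits}
The random variables $\xi_1,\xi_2,\dots$ are independent, and $\xi_t$ is uniformly distributed on $\{0,\frac1{t+1},\dots,\frac t{t+1}\}$. If $g$ is a trigonometric polynomial of degree at most $t$, then $\mathbb E\,g(\xi_t)=\int_0^1g(u)\,du$.
\end{lemma}

\begin{proof}
On each interval $[p/t!,(p+1)/t!)$ with integer $p$, the functions $\xi_1,\dots,\xi_{t-1}$ are constant, while $\{t!\,x\}$ runs linearly through $[0,1)$. This gives the first assertion. The second holds because the $p$-th powers of the $(t+1)$-st roots of unity sum to zero for $0<|p|\le t$.
\end{proof}

We also use the Berry--Esseen inequality for bounded independent summands. As usual, $\Phi$ is the standard normal distribution function.

\begin{lemma}[{\cite[Section XVI.5, Theorem 2]{F}}]\label{lem:BE}
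Let $X_1,\dots,X_n$ be independent, with $\mathbb EX_k=0$, $|X_k|\le B$ and $\sigma^2:=\sum_k\mathbb EX_k^2>0$. Then, with an absolute constant $C$,
\[
\sup_{z\in\mathbb R}\big|\mathbb P(X_1+\dots+X_n\le z\sigma)-\Phi(z)\big|\le\frac{CB}{\sigma}.
\]
\end{lemma}

\section{The lower bound in the law of the iterated logarithm}

It remains to prove \eqref{large}. Set
\[
f(x):=\sum_{h=0}^{d-1}\cos(2\pi2^hx),\qquad
F(u,y):=\sum_{j=0}^{d-1}f(2^ju+y),\qquad
v(y):=\int_0^1F(u,y)^2\,du.
\]
Then $\|f\|_2=\sqrt{d/2}$, and the run with index $t$ contributes $F(t!\,x,w_tx)$ to the lacunary sum. The function $F$ is Lipschitz, $1$-periodic in each variable, and bounded in absolute value by $d^2$. In the variable $u$ it is a trigonometric polynomial of degree at most $4^{d-1}$ without constant term. So Lemma \ref{lem:digits} gives
\begin{equation}\label{moments}
\mathbb E\,F(\xi_t,y)=0,\qquad\mathbb E\,F(\xi_t,y)^2=v(y)\qquad\text{for all $t\ge4^d$ and $y\in\mathbb R$}.
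\end{equation}
The function $F(u,0)=\sum_{j,h}\cos(2\pi2^{j+h}u)$ has $2d-1$ distinct frequencies, whose coefficients add up to $d^2$. By Parseval's identity and the Cauchy--Schwarz inequality, $v(0)\ge\frac{d^4}{2(2d-1)}>\frac{d^3}4$. Since $v$ is continuous, there is a $\delta=\delta(d)\in(0,1)$ such that
\begin{equation}\label{variance}
v(y)\ge\frac{d^3}{4}\qquad\text{for $0\le y\le\delta$}.
\end{equation}

\medskip
\underline{Step 1: Passing to digits.} Let $N_i:=d\,(\#\Delta_d+\dots+\#\Delta_i)\le d\,2^{i+1}$ be the number of terms up to the end of the $i$-th block. For $i>d$, periodicity gives
\[
S_{N_i}(x)-S_{N_{i-1}}(x)=\sum_{t\in\Delta_i}F\big(\{t!\,x\},\,m_t\{(2^i)!\,x\}\big).
\]
We compare this with
\[
Z_i:=\sum_{t\in\Delta_i}F(\xi_t,\,m_t\xi_{2^i}).
\]
There are fewer than $2^i$ summands, and by \eqref{round} each changes by $\mathcal O(M_i2^{-i})$. Hence, uniformly in $x$,
\begin{equation}\label{approx}
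S_{N_i}-S_{N_{i-1}}=Z_i+\mathcal O(i).
\end{equation}
The variables $Z_i$ are independent, because $Z_i$ depends only on the digits $\xi_t$ with $2^i\le t<2^{i+1}$.

\medskip
\underline{Step 2: One block.} Put $T_i:=\sqrt{\varepsilon d^3\,2^{i-3}\log i}$. We claim that for all large $i$,
\begin{equation}\label{tail}
\lambda(Z_i>T_i)\ge\frac{\delta}{2i}.
\end{equation}
We have $\xi_{2^i}\le\{(2^i)!\,x\}$, and the right-hand side is uniformly distributed on $[0,1)$. So the event $\xi_{2^i}\le\delta/M_i$ has probability at least $\delta/M_i$. Condition on $\xi_{2^i}=y$, where $y\le\delta/M_i$ is any possible value of this digit. Then $m_ty\in[0,\delta]$ for all $t\in\Delta_i$. By Lemma \ref{lem:digits}, \eqref{moments} and \eqref{variance}, the summands $F(\xi_t,m_ty)$ of $Z_i$ are now independent, centered and bounded by $d^2$, with total variance
\[
\sigma^2=\sum_{t\in\Delta_i}v(m_ty)\ge(2^i-1)\frac{d^3}4\ge d^3\,2^{i-3}.
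\]
In particular $T_i\le\sigma\sqrt{\varepsilon\log i}$. Since $1-\Phi(z)=e^{-(1+o(1))z^2/2}$ as $z\to\infty$, Lemma \ref{lem:BE} yields
\[
\lambda(Z_i>T_i\mid\xi_{2^i}=y)\ge1-\Phi\big(\sqrt{\varepsilon\log i}\,\big)-\mathcal O(2^{-i/2})\ge i^{-\varepsilon}
\]
for large $i$, uniformly in $y$. Thus $\lambda(Z_i>T_i)\ge\delta\, i^{-\varepsilon}/M_i$, and \eqref{tail} follows from $M_i\le2i^{1-\varepsilon}$.

\medskip
\underline{Step 3: Infinitely many blocks.} By \eqref{tail} and the second Borel--Cantelli lemma, almost every $x$ satisfies $Z_i(x)>T_i$ for infinitely many $i$. For each such $i$, \eqref{approx} shows that at least one $N\in\{N_{i-1},N_i\}$ has
\[
|S_N(x)|\ge\tfrac12T_i-\mathcal O(i).
\]
As $N\le d\,2^{i+1}$, we also have $2N\log\log N\le(1+o(1))\,d\,2^{i+2}\log i$. Therefore, almost everywhere,
\[
\limsup_{N\to\infty}\frac{|S_N(x)|}{\sqrt{2N\log\log N}}\ge\frac12\sqrt{\frac{\varepsilon d^2}{32}}=\frac{\sqrt{\varepsilon d}}{8}\,\|f\|_2\ge K\|f\|_2
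\]
by \eqref{d}. Together with Lemma \ref{lem:dio}, this proves Theorem \ref{main}. \qed

\end{document}
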